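\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Locate}{\textup{\textsc{Locate}}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
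\newtheorem{remark}[theorem]{Remark}

\title[Fragmenting any Facet-to-Facet Tiling]{Fragmenting any Facet-to-Facet Tiling into a Signed Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doolittle and McDonough proved that the two-block Laplace expansion of a determinant turns the standard tiling by a parallelepiped into a signed tiling. We extend their construction to tilings by arbitrary convex polytopes, periodic or not, and to arbitrary decompositions $M=A_1+\dots+A_m$ of an invertible linear map. For tiles of bounded or sublinearly growing diameter, we determine its exact range: every fragmentation of a signed tiling is again a signed tiling if and only if the original is facet-to-facet. In particular, every convex body that tiles space by translation can be fragmented.

The construction is coordinate-free, and for parallelepipeds we also give a short Fourier proof. This answers two questions of Doolittle and McDonough. On their remaining question, we show that finding a tile of their tiling through a given point is PPAD-complete. When all tiles have the same sign, it is equivalent to the P-matrix linear complementarity problem.
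\end{abstract}

\maketitle

\section{Introduction}

Our construction is easiest to see in the plane. Take any edge-to-edge tiling of $\R^2$ by triangles of bounded size. Using one generic linear height function, label the vertices of each triangle $a,b,c$ from lowest to highest. Now replace the triangle by the axis-parallel rectangle whose first coordinate runs between $b_1$ and $c_1$ and whose second coordinate runs between $a_2$ and $b_2$. Give this rectangle the sign of
\begin{equation}\label{eq:triangle}
\frac{(c_1-b_1)(b_2-a_2)}{\det(c-b,\;b-a)}.
\end{equation}

For instance, let $\Lambda$ be the lattice generated by $(2,1)$ and $(1,3)$, and tile the plane by the $\Lambda$-translates of the triangles with ordered vertices
\[(0,0),(2,1),(3,4)\qquad\text{and}\qquad(0,0),(1,3),(3,4).\]
The first becomes the negative square $[2,3]\times[0,1]$, and the second becomes the positive rectangle $[1,3]\times[0,3]$. The square cancels a corner of the rectangle, and the pentomino that remains tiles the plane with $\Lambda$. Periodicity turns out to play no role here. Whichever triangulation we start from, almost every point lies in one more positive rectangle than negative rectangle.

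The periodic instance above is a case of the main theorem of Doolittle and McDonough \cite{DM}. They split the rows of an invertible matrix $M$ into blocks of sizes $r$ and $k$, and attach a signed parallelepiped to each term of the resulting Laplace expansion. They prove that the translates of these parallelepipeds by $M\Z^{r+k}$ cover every point with net multiplicity $(-1)^k\sgn\det M$.

We remove the restrictions to parallelepipeds, to lattices, to two summands, and to summands that are blocks of rows. Given linear maps $A=(A_1,\dots,A_m)$ with invertible sum $M$ and generic linear functionals $\phi=(\phi_1,\dots,\phi_m)$, we replace a polytope by finitely many signed \emph{fragments} $A_1F_1+\dots+A_mF_m$, where the $F_j$ are faces selected by $\phi$. Doing this to every tile of $\K$ produces the family $\K(A,\phi)$. A tiling is \emph{tame} if its tiles have diameter $o(\rho)$ at distance $\rho$ from the origin. This holds whenever the diameters are bounded.

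\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \textit{Let $\K$ be a tame signed tiling of $\R^n$ of level $\ell$.
\begin{enumerate}
\item[(a)] If $\K$ is facet-to-facet, then every $\K(A,\phi)$ is a signed tiling of level $\ell\sgn\det M$.
\item[(b)] If $\K$ is not facet-to-facet, then there are $m$ and a generic $\phi$ such that, for almost every $A$, the family $\K(A,\phi)$ is not a signed tiling of any level. If $\K$ is an ordinary tiling, one can take $m=2$.
\end{enumerate}}
\medskip

The theorem of \cite{DM} is part (a) for the standard cube tiling and two blocks of rows. Tameness cannot be weakened from $o(\rho)$ to $O(\rho)$ (Example~\ref{ex:wild}). Nor would a different choice of fragments handle all tilings (Proposition~\ref{prop:norule}).

Three open problems are posed in \cite[Section 8]{DM}. They ask for a coordinate-free version, for a Fourier-analytic proof, and for the best algorithm to find the tiles containing a point. Theorem~\ref{thm:main} and Proposition~\ref{prop:fourier} answer the first two. For the last, we determine the complexity of finding even one such tile, a problem we call \Locate.

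\medskip
\noindent\textbf{Theorem~\ref{thm:complexity}.} \textit{\Locate{} is PPAD-complete. Its restriction to instances in which all tiles have the same sign is polynomial-time equivalent to the P-matrix linear complementarity problem.}
\medskip

The closest earlier work is \cite{DM}, which builds on McDonough's tiling in the case of equal signs \cite{McD}. Douvropoulos and McDonough \cite{DoM} construct related tilings from equi-oriented vector configurations. Ordinary tilings by products of orthogonally projected faces appeared earlier in the study of quasicrystals, as the oblique tilings of Oguey, Duneau and Katz \cite{ODK} and the Klotz construction of Kramer and Schlottmann \cite{KS}. Another link between determinant formulas and axis-parallel tiles is found in \cite{HGJ}.

Our main tool is a known one. It is the cellular approximation of the diagonal of a polytope, developed for $m=2$ by Masuda, Thomas, Tonks and Vallette \cite{MTTV} and by Laplante-Anfossi \cite{LA} from the fiber polytopes of Billera and Sturmfels \cite{BS}. Equivalently, it is a fine mixed subdivision in the sense of \cite{HS}. We observe that the tiles of \cite{DM} are linear images of the cells of such a diagonal. Part (a) then follows from the classical argument for the homotopy invariance of degree.

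Section~\ref{sec:def} collects notation, and Section~\ref{sec:con} gives the construction, the main theorem and its special cases. Section~\ref{sec:fold} studies one tile at a time, and Section~\ref{sec:facets} computes the contribution of the facets. Section~\ref{sec:together} completes the proof. Section~\ref{sec:fourier} contains the Fourier arguments and Section~\ref{sec:locate} the complexity results. Section~\ref{sec:open} lists some questions that remain.

\section{Definitions and Notation}\label{sec:def}

\subsection{Glossary}
The following symbols recur throughout.
\begin{itemize}
\item $n$ is the dimension, $m$ is the number of summands, and $[m]=\{1,\dots,m\}$.
\item $A=(A_1,\dots,A_m)$ is a tuple of linear maps $\R^n\to\R^n$. Their sum $M$ is invertible unless we say otherwise.
\item $\aff F$ is the affine hull of $F$, and $\lin F$ is the linear space parallel to it.
\item $Q^\psi$ is the face of the polytope $Q$ on which the functional $\psi$ is largest. Polytopes are convex and faces are nonempty.
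\item $\one_S$ is the indicator function of $S$, and $\sgn 0=0$.
\item $\mu(P)$ is the weight of a tile, and $\Delta(E)$ is the defect of a facet (Definition~\ref{def:defect}).
\item $T_\F$ and $A_\F$ are a fragment and its linear map (Definition~\ref{def:frag}).
\end{itemize}

\subsection{Signed Tilings}

\begin{definition}
Let $\K$ be a locally finite family of $n$-dimensional polytopes in $\R^n$, called \emph{tiles}, with real weights $\mu(P)$. Repetitions are allowed. We call $\K$ a \emph{signed tiling of level $\ell$} if
\[f_\K:=\sum_{P\in\K}\mu(P)\one_P\]
equals $\ell$ almost everywhere. It is an \emph{ordinary tiling} if the level and all weights are $1$. It is \emph{tame} if for each $\varepsilon>0$ only finitely many tiles satisfy $\diam P>\varepsilon\dist(0,P)$.
\end{definition}

\begin{remark}\label{rem:halfopen}
Nothing is lost by working almost everywhere. Fix a vector $w$ parallel to no facet of any tile. As in \cite{DM}, the \emph{half-open} version of $P$ consists of the points $p$ with $p+\varepsilon w\in P$ for all small $\varepsilon>0$. Given $p$, local finiteness provides $\varepsilon>0$ such that $p+\varepsilon w$ is on the boundary of no tile and belongs to precisely those tiles whose half-open versions contain $p$. The function $f_\K$ is constant near $p+\varepsilon w$, so its value there is $\ell$. Hence the half-open tiles have total weight $\ell$ at \emph{every} point.
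\end{remark}

A \emph{facet of $\K$} is a polytope that is a facet of at least one tile. Orient each facet $E$ arbitrarily. If $E$ is a facet of $P$, let $[P:E]$ be $1$ or $-1$ according to whether this orientation agrees with the boundary orientation of $P$. Otherwise let $[P:E]=0$.

\begin{definition}\label{def:defect}
The \emph{defect} of $E$ is $\Delta(E)=\sum_P\mu(P)[P:E]$. We call $\K$ \emph{facet-to-facet} if every defect is zero.
\end{definition}

For an ordinary tiling this has its usual meaning: each facet of a tile is also a facet of a second tile.

\subsection{Generic Functionals and Mixed Tuples}
For faces $F_1,\dots,F_m$ of a tile, put
\[W(F_1,\dots,F_m)=\Big\{(y_1,\dots,y_m): y_j\in\lin F_j,\ \textstyle\sum_j y_j=0\Big\}.\]
A tuple $\phi=(\phi_1,\dots,\phi_m)$ of linear functionals is \emph{generic} for $\K$ if $\sum_j\phi_j(y_j)$ does not vanish identically on any nonzero space of this form. This excludes countably many proper subspaces, so almost every $\phi$ is generic. From now on $\phi$ is assumed generic.

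\begin{lemma}\label{lem:indep}
Let $Q$ be a face of a tile, let $\xi$ be a linear functional, and let $F_j=Q^{\xi-\phi_j}$. Then the sum $\lin F_1+\dots+\lin F_m$ is direct.
\end{lemma}
\begin{proof}
On $\lin F_j$ we have $\phi_j=\xi$. Thus $\sum_j\phi_j(y_j)=\xi(\sum_jy_j)=0$ on $W(F_1,\dots,F_m)$, and genericity forces this space to be zero.
\end{proof}

\begin{definition}
A \emph{mixed tuple} of $Q$ is a tuple $\F=(F_1,\dots,F_m)$ such that $F_j=Q^{\xi-\phi_j}$ for some common $\xi$, and $\sum_j\dim F_j=\dim Q$.
\end{definition}

By Lemma~\ref{lem:indep}, a mixed tuple satisfies $\lin Q=\bigoplus_j\lin F_j$.

\section{Fragment Construction and Main Result}\label{sec:con}

\subsection{The Construction}

\begin{definition}\label{def:frag}
For a mixed tuple $\F$ of a tile $P$, let $A_\F$ be the linear map of $\R^n$ that agrees with $A_j$ on $\lin F_j$ for each $j$, and let
\[T_\F=A_1F_1+\dots+A_mF_m.\]
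If $\det A_\F\ne0$, we call $T_\F$ a \emph{fragment} of $P$ and give it the weight $\mu(P)\sgn\det A_\F$. The family of all fragments of all tiles is $\K(A,\phi)$.
\end{definition}

No basis or inner product enters this definition.

\begin{theorem}\label{thm:main}
Let $\K$ be a tame signed tiling of $\R^n$ of level $\ell$.
\begin{enumerate}
\item[(a)] If $\K$ is facet-to-facet, then every $\K(A,\phi)$ is a signed tiling of level $\ell\sgn\det M$.
\item[(b)] If $\K$ is not facet-to-facet, then there are $m$ and a generic $\phi$ such that, for almost every $A$, the family $\K(A,\phi)$ is not a signed tiling of any level. If $\K$ is an ordinary tiling, one can take $m=2$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:together}. It rests on a formula for the error in terms of the defects (Proposition~\ref{prop:stokes}) and on a way to isolate one defect (Proposition~\ref{prop:isolate}). We first describe some special cases.

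\begin{example}
Let $m=2$, and let $P$ be a triangle whose vertices $a,b,c$ are in increasing order of $\phi_2-\phi_1$. Its mixed tuples are $(P,\{a\})$, $([b,c],[a,b])$ and $(\{c\},P)$. If $A_1,A_2$ are the coordinate projections, only the middle tuple gives a fragment, and $\det A_\F$ is the number \eqref{eq:triangle}. This is the rule from the introduction.
\end{example}

\begin{example}\label{ex:wild}
Tile $\R$ by $[-1,1]$ and the intervals $\pm[2^i,2^{i+1}]$ with $i\ge0$. All but one of these satisfy $\diam P=\dist(0,P)$. Take $A_1=-1$, $A_2=2$ and $\phi_j(x)=jx$. The fragments of $[2^i,2^{i+1}]$ are $[0,2^i]$ and $[0,2^{i+1}]$, so $\K(A,\phi)$ is not even locally finite.
\end{example}

By the Venkov--McMullen theorem \cite{McM}, a convex body that tiles $\R^n$ by translations is a polytope and has a face-to-face tiling by the translates from some lattice.

\begin{corollary}\label{cor:parallelohedron}
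Let $P$ be a convex body that tiles by translations, and let $\Lambda$ be such a lattice. The $M\Lambda$-translates of the fragments of $P$ form a signed tiling of level $\sgn\det M$. In particular,
\[\det(M)\vol(P)=\sum_\F\sgn(\det A_\F)\vol(T_\F).\]
\end{corollary}
\begin{proof}
Translating $P$ by $\lambda$ translates each fragment by $M\lambda$. Apply Theorem~\ref{thm:main}(a), and integrate over a fundamental domain of $M\Lambda$.
\end{proof}

If $\R^n=V_1\oplus\dots\oplus V_m$ with projections $\pi_j$, and $A_j=\pi_jM$, then each fragment is a Cartesian product of polytopes in the $V_j$. In this sense Corollary~\ref{cor:parallelohedron} is a Laplace expansion for $P$.

\subsection{Parallelepipeds}\label{sec:cube}
Let $P=[0,1]^n$, $\Lambda=\Z^n$ and $\phi_j(x)=j(x_1+\dots+x_n)$. This tuple is generic, since a nonzero $W(F_1,\dots,F_m)$ contains a tuple whose only nonzero entries are $e_i$ and $-e_i$ for some $i$. On the face $P^{\xi-\phi_j}$, the coordinate $x_i$ is $1$, free, or $0$ according to whether $\xi(e_i)$ is greater than, equal to, or less than $j$. So the mixed tuples correspond to the functions $\kappa:[n]\to[m]$, by $\kappa(i)=\xi(e_i)$. With $a_{ij}=A_je_i$, we get
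\begin{equation}\label{eq:cube}
A_\kappa=\big(a_{1\kappa(1)},\dots,a_{n\kappa(n)}\big),\qquad
T_\kappa=\sum_{i=1}^n\Big(\sum_{j<\kappa(i)}a_{ij}+[0,1]\,a_{i\kappa(i)}\Big).
\end{equation}

\begin{corollary}\label{cor:cube}
Write each column of an invertible matrix $M$ in any way as a sum $Me_i=a_{i1}+\dots+a_{im}$. The parallelepipeds $T_\kappa+Mz$ with $z\in\Z^n$ and $\det A_\kappa\neq0$, weighted by $\sgn\det A_\kappa$, form a signed tiling of level $\sgn\det M$.
\end{corollary}

\begin{example}\label{ex:DM}
Let $n=r+k$. Write $Me_i=b_i-\bar b_i$, with $b_i$ supported on the first $r$ coordinates and $\bar b_i$ on the last $k$. For $|\sigma|=r$, the matrix $S_\sigma$ of \cite{DM} has $i$th column $b_i$ if $i\in\sigma$ and $\bar b_i$ otherwise. The tiles of \cite{DM} are the half-open versions of $S_\sigma[0,1]^n+Mz$, with sign $\sgn\det S_\sigma$.

Take $a_{i1}=b_i$ and $a_{i2}=-\bar b_i$, and put $\sigma=\kappa^{-1}(1)$. Then $A_\kappa$ is singular unless $|\sigma|=r$, in which case
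\[\det A_\kappa=(-1)^k\det S_\sigma,\qquad T_\kappa=S_\sigma[0,1]^n+\sum_{i\notin\sigma}Me_i.\]
Thus Corollary~\ref{cor:cube} and Remark~\ref{rem:halfopen} recover the main theorem of \cite{DM}.
\end{example}

\begin{example}
Take $m=n$ and $a_{ij}=M_{ji}e_j$. Only permutations $\kappa$ contribute, and $T_\kappa$ is an axis-parallel box of signed volume $\sgn(\kappa)\prod_iM_{\kappa(i)i}$. So the terms of the Leibniz formula form a signed tiling.

Alternatively, let $n\geq2$ and $0<\beta_i<\alpha_i$, and take $a_{i1}=\alpha_ie_i$ and $a_{i2}=-\beta_{i+1}e_{i+1}$, with indices modulo $n$. Only the two constant functions $\kappa$ contribute. They give the positive box $\prod_i[0,\alpha_i]$ and the negative box $\prod_i[\alpha_i-\beta_i,\alpha_i]$. This recovers Stein's tiling by notched cubes \cite{Stein}.
\end{example}

\section{Folding a Single Tile}\label{sec:fold}

Here we realize all fragments of a tile as the pieces of one continuous map. The next lemma is the standard construction of a tight coherent subdivision \cite{BS,MTTV,LA}. We include the argument for $m$ factors.

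\begin{lemma}\label{lem:section}
Let $Q$ be a face of a tile, possibly the tile itself.
\begin{enumerate}
\item For $x\in Q$, there is a unique minimizer $s^Q(x)$ of $\sum_j\phi_j(x_j)$ among the points $(x_1,\dots,x_m)\in Q^m$ with $\frac1m\sum_jx_j=x$.
\item The polytopes $C_\F=\frac1m\sum_jF_j$, one for each mixed tuple $\F$ of $Q$, are the maximal cells of a polytopal subdivision of $Q$. The map $s^Q$ restricts to an affine bijection $C_\F\to F_1\times\dots\times F_m$. In particular, it is continuous.
\item If $G$ is a face of $Q$, then $s^Q|_G=s^G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widehat Q\subset\R^n\times\R$ be the image of $Q^m$ under
\[(x_1,\dots,x_m)\mapsto\tfrac1m\Big(\sum_jx_j,\ \sum_j\phi_j(x_j)\Big).\]
The lower faces of $\widehat Q$ are those that maximize a functional of the form $(\xi,-1)$. They project bijectively onto the cells of a polytopal subdivision of $Q$ \cite[Lectures 5 and 9]{Ziegler}. The preimage in $Q^m$ of the lower face given by $\xi$ is $\prod_jQ^{\xi-\phi_j}$. By Lemma~\ref{lem:indep}, averaging is injective on this product. The minimizers in (1) are the preimages of the lowest point of $\widehat Q$ above $x$, so there is exactly one. Injectivity also shows that the cell given by $\xi$ has dimension $\sum_j\dim Q^{\xi-\phi_j}$, and that $s^Q$ maps it affinely onto the product. This proves (2).

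For (3), if an average of points of $Q$ lies in $G$, then all of the points lie in $G$. So the two minimization problems coincide.
\end{proof}

We also write $A$ for the linear map $(x_1,\dots,x_m)\mapsto\sum_jA_jx_j$. Define
\[\Phi^Q=A\circ s^Q,\qquad H^Q(t,x)=(1-t)Mx+t\,\Phi^Q(x)\quad(0\le t\le1).\]
By Lemma~\ref{lem:section}(3), both maps are compatible with restriction to faces.

\begin{lemma}\label{lem:push}
For a tile $P$ and a smooth $n$-form $\omega$ on $\R^n$,
\[\int_P(\Phi^P)^*\omega=\sum_\F\sgn(\det A_\F)\int_{T_\F}\omega.\]
\end{lemma}
\begin{proof}
The map $\Phi^P$ sends $C_\F$ affinely onto $T_\F$, with linear part $mA_\F$. If $A_\F$ is singular, the pullback vanishes on $C_\F$. Otherwise, change variables.
\end{proof}

\begin{lemma}\label{lem:proper}
If $\K$ is tame, then a bounded set meets $H^P([0,1]\times P)$ for only finitely many tiles $P$. In particular, $\K(A,\phi)$ is locally finite.
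\end{lemma}
\begin{proof}
Put $\alpha=\sum_j\|A_j\|$ and $\beta=\|M^{-1}\|^{-1}$. If $s^P(x)=(x_1,\dots,x_m)$, then $\Phi^P(x)-Mx=\sum_jA_j(x_j-x)$. Hence
\[|H^P(t,x)|\ge\beta\dist(0,P)-\alpha\diam P.\]
With finitely many exceptions, the right side is at least $\frac\beta2\dist(0,P)$. The claim follows because $\K$ is locally finite.
\end{proof}

\section{Contributions of Facets}\label{sec:facets}

In this section $\K$ is a tame signed tiling of level $\ell$, and $f=f_{\K(A,\phi)}$. We apply Stokes' theorem to continuous maps that are polynomial on the cells of a polytopal subdivision. This is legitimate: apply it on each cell, and the terms from interior walls cancel in pairs.

\begin{prop}\label{prop:stokes}
For compactly supported smooth forms $\omega$ of degree $n$ and $\eta$ of degree $n-1$,
\begin{align}
\int_{\R^n}(f-\ell\sgn\det M)\,\omega&=\sum_E\Delta(E)\int_{[0,1]\times E}(H^E)^*\omega,\label{eq:error}\\
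\int_{\R^n}f\,d\eta&=\sum_E\Delta(E)\int_E(\Phi^E)^*\eta,\label{eq:jump}
\end{align}
where $E$ runs over the facets of $\K$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:proper}, all sums below have finitely many nonzero terms. Since $d\omega=0$, Stokes' theorem on $[0,1]\times P$ gives
\[\int_P(\Phi^P)^*\omega-\int_PM^*\omega=\sum_E[P:E]\int_{[0,1]\times E}(H^E)^*\omega.\]
Here we used that $H^P$ restricts to $H^E$, which does not depend on $P$. Multiply by $\mu(P)$ and sum over $P$. The first term becomes $\int f\omega$ by Lemma~\ref{lem:push}. The second becomes $\ell\int_{\R^n}M^*\omega=\ell\sgn(\det M)\int_{\R^n}\omega$. This proves \eqref{eq:error}.

Likewise, Stokes' theorem on $P$ gives $\int_P(\Phi^P)^*d\eta=\sum_E[P:E]\int_E(\Phi^E)^*\eta$. Summing with weights proves \eqref{eq:jump}.
\end{proof}

For the converse we must prevent different facets from cancelling in \eqref{eq:jump}. Call a pair $(E,\F)$, with $E$ a facet of $\K$ and $\F$ a mixed tuple of $E$, a \emph{wall}. To it we attach the $(n-1)$-dimensional polytope $Z_\F=F_1\times\dots\times F_m\subset(\R^n)^m$, so that $\Phi^E(C_\F)=A(Z_\F)$. By Lemma~\ref{lem:proper}, the images $A(Z_\F)$ of the walls form a locally finite family.

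\begin{prop}\label{prop:isolate}
Let $n\ge2$ and let $E_0$ be a facet of $\K$. There are $m$ and a generic $\phi$ with the following property. For almost every $A$, there is a compactly supported smooth $(n-1)$-form $\eta$ such that $\int_E(\Phi^E)^*\eta$ is nonzero for $E=E_0$ and zero for every other facet. If $\K$ is ordinary, one can take $m=2$.
\end{prop}
\begin{proof}
\emph{Choice of $\phi$.} Pick $x_0\in E_0$ outside the relative boundaries of all facets contained in $\aff E_0$. Let $E_1,\dots,E_h$ be the other facets that lie in $\aff E_0$ and contain $x_0$, and put $m=\max(2,h+1)$. If $\K$ is ordinary, then $h\le1$, since otherwise two tiles on the same side of $\aff E_0$ would overlap near $x_0$.

Distinct polytopes have distinct support functions. So for each $i\in[h]$, the functionals $\psi$ with $\max_{E_i}\psi\ne\max_{E_0}\psi$ form a nonempty open set. We can therefore choose a generic $\phi$ with
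\begin{equation}\label{eq:separate}
\max_{E_i}(\phi_1-\phi_{i+1})\ne\max_{E_0}(\phi_1-\phi_{i+1})\qquad(i\in[h]).
\end{equation}

Each facet $E$ has exactly one mixed tuple with $F_1=E$. Indeed, $\xi-\phi_1$ must then be constant on $E$, so $F_j=E^{\phi_1-\phi_j}$. Conversely, $\xi=\phi_1$ gives this tuple, and $F_2,\dots,F_m$ are points by Lemma~\ref{lem:indep}. For $E_0$, call this the \emph{distinguished} wall, and write
\[Z_0=E_0\times\{v_2\}\times\dots\times\{v_m\},\qquad z_0=(x_0,v_2,\dots,v_m).\]

We claim that no other wall $(E,\F)$ has both $\aff Z_\F=\aff Z_0$ and $z_0\in Z_\F$. The first condition gives $F_1=E\subset\aff E_0$ and $E^{\phi_1-\phi_j}=\{v_j\}$ for $j\ge2$. The second gives $x_0\in E$, so $E$ is one of $E_0,\dots,E_h$. Now \eqref{eq:separate} forces $E=E_0$, proving the claim.

\emph{Choice of $A$.} If $\aff Z_\F\neq\aff Z_0$, then $\aff(Z_\F\cup Z_0)$ has dimension at least $n$. Require that $A$ map each of these spaces onto $\R^n$, that $A$ be injective on $\aff Z_0$, and that $M$ be invertible. These are countably many conditions, and each fails only on a proper algebraic subset. So almost every $A$ satisfies them.

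\emph{Choice of $\eta$.} Let $Y$ be the hyperplane $A(\aff Z_0)$. Take a small open ball $U$ around $Az_0$ with $U\cap Y\subset A(Z_0)$. By the claim and local finiteness, we may assume that $U$ misses the image of every other wall with affine hull $\aff Z_0$. Only finitely many of the remaining images meet $U$. Each has dimension at most $n-1$ and is not contained in $Y$, so it meets $Y$ in dimension at most $n-2$. Hence some ball $U'\subset U$ centered on $Y$ meets the image of no wall but the distinguished one.

Choose $\eta$ supported in $U'$ with $\int_Y\eta\ne0$. Then $\int_E(\Phi^E)^*\eta$ equals $\pm\int_Y\eta$ for $E=E_0$, and vanishes otherwise.
\end{proof}

\section{Assembling the Proof}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The family $\K(A,\phi)$ is locally finite by Lemma~\ref{lem:proper}. All defects vanish, so \eqref{eq:error} gives $\int(f-\ell\sgn\det M)\,\omega=0$ for every $\omega$. Thus $f=\ell\sgn\det M$ almost everywhere.

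(b) Suppose $\Delta(E_0)\ne0$. Then $n\ge2$, because for $n=1$ a defect is, up to sign, a jump of $f_\K$. Take $m$, $\phi$, $A$ and $\eta$ from Proposition~\ref{prop:isolate}. By \eqref{eq:jump}, $\int f\,d\eta\ne0$. Since $\int_{\R^n}d\eta=0$, the function $f$ is not constant almost everywhere.
\end{proof}

\section{Two Fourier Arguments}\label{sec:fourier}

Write $\mathrm e(s)=\exp(-2\pi\sqrt{-1}\,s)$ and $\widehat g(\xi)=\int g(x)\,\mathrm e(\xi\cdot x)\,dx$. For an integrable $g$ and a lattice $\Lambda$, the periodization $\sum_{\lambda\in\Lambda}g(x-\lambda)$ has Fourier coefficients $\widehat g(\xi)/\vol(\R^n/\Lambda)$, indexed by the dual lattice $\Lambda^*$. So it is constant almost everywhere exactly when $\widehat g$ vanishes on $\Lambda^*\setminus\{0\}$. Kolountzakis \cite{Kol} used this standard criterion for the notched cube.

Our first application is an independent proof of Corollary~\ref{cor:cube}, and hence of the theorem of \cite{DM}. It allows $M$ to be singular.

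\begin{prop}\label{prop:fourier}
In the notation of \eqref{eq:cube}, let $g=\sum_\kappa\sgn(\det A_\kappa)\one_{T_\kappa}$. If a full-rank lattice $\Lambda$ contains the columns of $M$, then almost everywhere
\[\sum_{\lambda\in\Lambda}g(x-\lambda)=\frac{\det M}{\vol(\R^n/\Lambda)}.\]
\end{prop}
\begin{proof}
Put
\[c_{ij}=\int_0^1\mathrm e\Big(\xi\cdot\Big(\sum_{l<j}a_{il}+ta_{ij}\Big)\Big)dt,\qquad u_i=\sum_jc_{ij}a_{ij}\in\mathbb C^n.\]
A change of variables and multilinearity give
\[\widehat g(\xi)=\sum_\kappa\det(A_\kappa)\prod_ic_{i\kappa(i)}=\det(u_1,\dots,u_n).\]
At $\xi=0$ this is $\det M$. In general the sum defining $\xi\cdot u_i$ telescopes:
\[-2\pi\sqrt{-1}\;\xi\cdot u_i=\mathrm e(\xi\cdot Me_i)-1.\]
For nonzero $\xi\in\Lambda^*$, all the $u_i$ therefore lie in one hyperplane, and $\widehat g(\xi)=0$.
\end{proof}

Our second application shows that the failure in Theorem~\ref{thm:main}(b) cannot be repaired by choosing other fragments. When the $A_j$ are the $n$ coordinate projections, our rule replaces each polytope by finitely many signed axis-parallel boxes and commutes with translations. No rule of this kind preserves all lattice tilings and their levels, even for a single parallelepiped.

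\begin{prop}\label{prop:norule}
Let $n\geq2$, and let $P$ be a parallelepiped with edge vectors $a_1,\dots,a_n$, where $a_1$ is not parallel to a coordinate axis. Let $g$ be a finite linear combination of indicator functions of axis-parallel boxes. Suppose the periodization of $g$ is constant almost everywhere for every lattice with which $P$ tiles. Then $\int g=0$.
\end{prop}
\begin{proof}
For all real $t_2,\dots,t_n$, the parallelepiped $P$ tiles with the lattice generated by $a_1$ and the vectors $a_i+t_ia_1$. Any $\xi$ with $\xi\cdot a_1=j\in\Z\setminus\{0\}$ is in the dual of one of these lattices, namely the one with $t_i=-\xi\cdot a_i/j$. So $\widehat g(\xi)=0$ for all such $\xi$.

The function $q(\xi)=\xi_1\cdots\xi_n\,\widehat g(\xi)$ is a finite linear combination of exponentials $\mathrm e(\xi\cdot v)$. Fix $\zeta$ with $\zeta\cdot a_1=1$ and let $\xi\in a_1^\perp$. The sequence $q(\xi+j\zeta)$ is a finite combination of geometric sequences with nonzero ratios, and it vanishes for $j\ge1$. By the Vandermonde determinant it vanishes for $j=0$ too. Thus $q=0$ on $a_1^\perp$. This is not a coordinate hyperplane, so $\widehat g$ vanishes on a dense subset of it. By continuity, $\widehat g(0)=0$.
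\end{proof}

\section{Locating a Point}\label{sec:locate}

We return to the original tiling of \cite{DM}, described in Example~\ref{ex:DM}.

\begin{definition}
An instance of \Locate{} consists of $r,k$, an invertible rational matrix $M$ of size $n=r+k$, and a rational point $p$, all written in binary. A solution is a pair $(z,\sigma)$ with $\det S_\sigma\ne0$ and $p\in S_\sigma[0,1]^n+Mz$.
\end{definition}

A half-open tile containing $p$ is in particular a solution, so our hardness results apply to half-open tiles as well. We use two known results.
\begin{itemize}
\item Given a map $[0,1]^d\to[0,1]^d$ by a circuit with rational constants, addition, maximum, and multiplication by rational constants, finding an exact fixed point is PPAD-complete. This is due to Etessami and Yannakakis \cite{EY}.
\item A \emph{P-matrix} is a square matrix $N$ whose principal minors are all positive. For such $N$ and any $q$, the equation $y^+-Ny^-=q$ has exactly one solution $y$, where $y^\pm=\max(\pm y,0)$ coordinatewise \cite[Theorem 3.3.7]{CPS}. Finding $y$ from rational $N$ and $q$, with $N$ promised to be a P-matrix, is the \emph{P-matrix linear complementarity problem}, or P-LCP.
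\end{itemize}
To our knowledge, neither problem has a known polynomial-time algorithm. The device of writing a circuit as a complementarity system, used below, also appears in \cite{Mehta}.

\begin{theorem}\label{thm:complexity}
\Locate{} is PPAD-complete. Its restriction to instances in which all tiles have the same sign is polynomial-time equivalent to P-LCP.
\end{theorem}

\subsection{An Equation for the Tiles}
Define
\[\tau(t)=\dist(t,2\Z),\qquad u(t)=\tfrac12(t+\tau(t)),\qquad v(t)=\tfrac12(t-\tau(t)),\]
and apply these functions to vectors coordinatewise. For $z\in\Z$, the pair $(u,v)$ moves from $(z,z)$ to $(z+1,z)$ on $[2z,2z+1]$, and then to $(z+1,z+1)$ on $[2z+1,2z+2]$. Hence, for $m=2$, the map
\[\Psi(x)=A_1u(x)+A_2v(x)\]
sends the unit cubes of the integer grid affinely onto the sets $T_\kappa+Mz$ of \eqref{eq:cube}, with linear parts $A_\kappa$.

Let \Solve{} be the problem of finding a rational $x$ with $\Psi(x)=p$, given rational $A_1,A_2,p$ with $M=A_1+A_2$ invertible. Call an instance of either problem \emph{one-signed} if no two of the numbers $\det A_\kappa$ have opposite signs.

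\begin{lemma}\label{lem:round}
From an instance of \Solve{} one can compute in polynomial time a rational $\delta>0$ and a rational point $p'$ with $\|p'-p\|_\infty\le\delta$ such that, for every grid cube $C$:
\begin{enumerate}
\item if $\|\Psi(x)-p\|_\infty\le\delta$ for some $x\in C$, then $p\in\Psi(C)$;
\item if $p'\in\Psi(C)$, then $\Psi(C)$ is $n$-dimensional.
\end{enumerate}
In case (1), a solution in $C$ can be found by linear programming.
\end{lemma}
\begin{proof}
After scaling, assume that $A_1,A_2,p$ are integral. Let the integer $a\ge1$ bound the absolute values of the matrix entries, and put $R=(n+1)!\,a^{n+1}$ and $\delta=1/(2R+2)$. We have $\Psi(C)=b+A_\kappa[0,1]^n$ with $b$ integral. Its distance from $p$ is the value of the linear program
\[\min\{\rho:\ \|b+A_\kappa y-p\|_\infty\le\rho,\ y\in[0,1]^n\}.\]
By Cramer's rule at an optimal vertex, this value is $0$ or at least $1/R$. This proves (1).

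Put $p'=p+(\delta,\delta^2,\dots,\delta^n)$. If $A_\kappa$ is singular, there is a nonzero integer vector $\nu$ with $\|\nu\|_\infty\le R$ that is orthogonal to its columns. Then $\nu$ takes a constant integer value on $\Psi(C)$. Since $R\delta/(1-\delta)<1$, we have $0<|\sum_i\nu_i\delta^i|<1$. So $\nu\cdot p'\notin\Z$, which proves (2).
\end{proof}

The next lemma shows that two blocks of rows are as hard as two arbitrary summands.

\begin{lemma}\label{lem:equiv}
\Locate{} and \Solve{} reduce to each other in polynomial time, by reductions that preserve one-signed instances.
\end{lemma}
\begin{proof}
Given an instance of \Locate, take $A_1,A_2$ from Example~\ref{ex:DM} and solve $\Psi(x)=p'$. By Lemma~\ref{lem:round}, any grid cube containing $x$ maps onto a full-dimensional tile containing $p$.

Conversely, given $A_1,A_2,p$, choose a positive integer $R\ge\|A_1\|_\infty/\delta$. Consider the instance of \Locate{} with $r=k=n$, point $(0,p)$, and matrix
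\[\widetilde M=\begin{bmatrix}RI&-I\\A_2&A_1/R\end{bmatrix}.\]
Taking a Schur complement gives $\det\widetilde M=\det M\ne0$. From a tile containing $(0,p)$, solving a linear system gives $x,y\in\R^n$ with
\[Ru(x)-u(y)=0,\qquad A_2v(x)+A_1v(y)/R=p.\]
Since $u-v=\tau$, it follows that $\Psi(x)=p+A_1\tau(y)/R$. Lemma~\ref{lem:round}(1) now yields an exact solution.

It remains to compare signs. A nonsingular fragment map of $\widetilde M$ keeps the top half of exactly one of the columns $i$ and $n+i$, for each $i$. These two columns are then
\[(Re_i,0),\ (0,A_1e_i/R)\qquad\text{or}\qquad(0,A_2e_i),\ (-e_i,0).\]
Set $\kappa(i)=1$ in the first case and $\kappa(i)=2$ in the second. In both cases we may replace the pair by $(e_i,0),(0,A_{\kappa(i)}e_i)$ without changing the determinant. So the determinant equals $\det A_\kappa$.
\end{proof}

With $B=M^{-1}(A_1-A_2)$ and $c=2M^{-1}p$, the equation $\Psi(x)=p$ becomes
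\begin{equation}\label{eq:wave}
x+B\tau(x)=c.
\end{equation}
Every rational pair $(B,c)$ arises, from $A_1=I+B$, $A_2=I-B$ and $p=c$. The maps $A_\kappa$ are the matrices $\frac12M(I+BD)$, where $D$ runs over the \emph{sign matrices}, meaning the diagonal matrices with diagonal entries $\pm1$. By multilinearity, the numbers $\det(I+BD)$ have average $1$. So an instance is one-signed exactly when they are all nonnegative.

Choose $L\ge1$ of polynomial size with $2^L\ge\|c\|_\infty+\|B\|_\infty$. For $0\le\theta\le1$, the map $x\mapsto c-\theta B\tau(x)$ sends the box $[-2^L,2^L]^n$ into itself. For $|t|\le2^L$, the function $\tau$ is computed by
\begin{equation}\label{eq:fold}
y_0=t,\qquad y_l=|y_{l-1}|-2^{L-l}\quad(1\le l\le L),\qquad\tau(t)=1-|y_L|.
\end{equation}
Indeed, by induction $|y_l|\le2^{L-l}$ and $\tau(y_l)=\tau(t)$ for $l<L$, and $\tau(s)=1-\big||s|-1\big|$ for $|s|\le2$.

\subsection{The Four Reductions}

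\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By Lemma~\ref{lem:equiv}, we may work with \Solve.

\emph{Membership in PPAD.} By \eqref{eq:fold}, the self-map $x\mapsto c-B\tau(x)$ of $[-2^L,2^L]^n$ is computed by a circuit of the allowed kind and of polynomial size. Its fixed points solve \eqref{eq:wave}. Rescale the box to $[0,1]^n$.

\emph{PPAD-hardness.} Let a circuit compute $G:[0,1]^d\to[0,1]^d$. Using $\max(a,b)=\frac12(a+b+|a-b|)$, rewrite it as
\[g_l=|\lambda_l(y,g_1,\dots,g_{l-1})|\quad(l\in[h]),\qquad G(y)=\lambda(y,g_1,\dots,g_h),\]
where $\lambda_l$ and $\lambda$ are rational affine maps of polynomial bit length. Proceeding gate by gate, compute an integer $R\geq1$ of polynomial bit length that bounds every $g_l$ for $y\in[0,1]^d$. The system
\[x=\lambda\big(\tau(x),R\tau(x')\big),\qquad x'_l=R^{-1}\lambda_l\big(\tau(x),R\tau(x'_1),\dots,R\tau(x'_{l-1})\big)\]
in $(x,x')\in\R^{d+h}$ has the form \eqref{eq:wave}. Given a solution, put $y=\tau(x)\in[0,1]^d$. Since $\tau(t)=|t|$ on $[-1,1]$, induction on $l$ gives $|x'_l|\le1$ and $R\tau(x'_l)=g_l(y)$. Thus $x=G(y)\in[0,1]^d$. It follows that $y=\tau(x)=x$ is a fixed point of $G$.

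\emph{From P-LCP to one-signed instances.} Let $y$ solve $y^+-Ny^-=q$. Cramer's rule gives a bound on $\|y\|_\infty$ of polynomial bit length, so after scaling $q$ we may assume $\|y\|_\infty\le1$. Take $A_1=I$, $A_2=N$ and $p=q$. The numbers $\det A_\kappa$ are the principal minors of $N$. They are positive, and so is their sum $\det M$. We have $u(y)=y^+$ and $v(y)=-y^-$, so $\Psi(y)=q$.

There is no other solution. The functions $u$ and $v$ are nondecreasing and add up to the identity, so
\[\Psi(x)-\Psi(y)=\big(\Theta+N(I-\Theta)\big)(x-y)\]
for a diagonal matrix $\Theta$ with entries in $[0,1]$. The determinant of $\Theta+N(I-\Theta)$ is a convex combination of the $\det A_\kappa$, and hence is positive.

\emph{From one-signed instances to P-LCP.} If $x+\theta B\tau(x)=c$, then
\[\Psi(x)-p=\tfrac12(1-\theta)MB\tau(x).\]
Choose a rational $\theta\in(0,1)$ of polynomial bit length with $(1-\theta)\|MB\|_\infty\le\delta$. By Lemma~\ref{lem:round}(1), it is enough to find such an $x$. For any sign matrix $D$, multilinearity expresses $\det(I+\theta BD)$ as a combination of all the numbers $\det(I+BD')$ with strictly positive coefficients. Hence $\det(I+\theta BD)>0$.

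Let $\one$ be the all-ones vector, and consider the system
\[y_0+\theta B(\one-|y_L|)=c,\qquad y_l-|y_{l-1}|=-2^{L-l}\one\quad(1\le l\le L)\]
in $y=(y_0,\dots,y_L)\in(\R^n)^{L+1}$. Write it as $y+J|y|=b$. For a sign matrix $D=\diag(D_0,\dots,D_L)$, block elimination gives
\[\det(I+JD)=\det(I-\theta BD_L\cdots D_0)>0.\]
The system is equivalent to $y^+-Ny^-=q$, with $N=(I+J)^{-1}(I-J)$ and $q=(I+J)^{-1}b$. The principal minor of $N$ on a set $S$ is $\det(I+JD)/\det(I+J)$, where $D$ is $-1$ exactly on $S$. So $N$ is a P-matrix.

By Brouwer's theorem, $x+\theta B\tau(x)=c$ has a solution in $[-2^L,2^L]^n$. By \eqref{eq:fold}, it extends to a solution of the system with $y_0=x$. The solution of the P-LCP is unique, so its first block is the required $x$.
\end{proof}

\section{Open Problems}\label{sec:open}

For signed tilings, our proof of Theorem~\ref{thm:main}(b) uses a number of summands that grows with the number of overlapping facets. It also takes the $A_j$ generic, which excludes blocks of rows.

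\begin{open}
Can the failure of the facet-to-facet property always be detected with $m=2$? For ordinary tilings, can it be detected by Laplace expansions with prescribed block sizes $r$ and $k$?
\end{open}

For the cube with $A_1=I$, the condition that every $\det A_\F$ is positive says that $A_2$ is a P-matrix. Corollary~\ref{cor:parallelohedron} suggests an analogous class of matrices for each convex body that tiles by translation.

\begin{open}
For the permutohedron and a given $\phi$, describe the decompositions $A$ for which all fragments are positive.
\end{open}

\end{document}
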